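\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title{The moduli space of minimal surfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
The embedded minimal surfaces of genus $g$ in the unit ball of $\R^3$ which
are bounded by a single curve on the unit sphere are shown to form a path
connected space. This strengthens the topological uniqueness theorem of Meeks.
For any number of boundary curves, two embedded minimal surfaces are shown to
be isotopic through minimal surfaces exactly when they are isotopic through
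ribbon surfaces.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of Lawson \cite{law} that embedded minimal
surfaces tend to be unknotted. Let $B \subset \R^3$ be the closed unit ball.
Meeks \cite{mee} proved that a connected embedded minimal surface in $B$, with
boundary on $S^2$, divides $B$ into two handlebodies. He deduced that two such
surfaces of the same genus are isotopic if each has one boundary curve, and
that the same holds for annuli. Hall \cite{hal} showed that this fails for
planar surfaces with three boundary curves, and in genus one with two. In
another direction, Tomi and Tromba \cite{tt} and White \cite{wh87, wh89} showed
that these surfaces form Banach manifolds, and studied them through the degree
of the map taking a surface to its boundary.

These results leave open a basic question: what are the connected components
of this moduli space? The isotopies found by Meeks come from the theory of
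Heegaard splittings, and they pass through surfaces which are not minimal. One
cannot simply move the boundary and let the surface follow, because the
boundary map has folds, where two minimal surfaces come together and disappear.
For immersed surfaces with no boundary condition there is an $h$-principle, due
to Forstneri\v c and L\'arusson \cite{fl}, but it does not keep surfaces
embedded.

This note answers the question. Let $\M$ be the space of compact, smoothly
embedded minimal surfaces in $B$ with boundary on $S^2$, with the $C^\infty$
topology. These may be disconnected or empty. Let $\M_{g,b} \subset \M$ consist
of the connected surfaces of genus $g$ with $b \geq 1$ boundary curves. The main
result is
\begin{theorem}
The space $\M_{g,b}$ is path connected if and only if $b = 1$ or
$(g,b) = (0,2)$.
\label{main}
\end{theorem}
The new part is the connectedness; the converse is a routine extension of
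Hall's examples. No assumption is made on index or nullity. For instance, every
surface in $\M_{g,1}$ can be deformed, through embedded minimal surfaces, to the
free boundary surface of genus $g$ constructed in \cite{cfs}. The proof uses no
results on Heegaard splittings.

In the remaining cases the components are still determined by topology. Let $X$
be the position vector in $\R^3$. Call a compact surface, smoothly and properly
embedded in $B$ and transverse to $S^2$, a \emph{ribbon surface} if the Hessian
of $|X|^2$ has a positive eigenvalue at each critical point. On a minimal
surface $\Delta |X|^2 = 4$, so every surface in $\M$ is a ribbon surface.
\begin{theorem}
Two surfaces in $\M$ lie in the same path component if and only if they are
isotopic through ribbon surfaces.
\label{ribbon}
\end{theorem}

The idea of the proof is to shrink the ball. The boundary of the surface moves
inwards, and from time to time it touches itself and a neck breaks. I show that
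the component of the surface can be recovered from that of the broken surface,
by attaching a thin bridge. Thus every component is built from flat discs, and
the relations between the bridge operations reduce the problem to one about
arcs on the sphere.

The technique of moving the boundary inwards until it meets itself, so as to
reduce a moduli space to discs joined at boundary points, is used by Costello
\cite{cos} for abstract Riemann surfaces. Marques \cite{mar} and
Buzano, Haslhofer and Hershkovits \cite{bhh} prove other connectedness theorems
by cutting necks and gluing them back. The bridge principle has a long history;
see \cite{my, sma}, and White \cite{wh94a, wh94b}, who treats surfaces of
nullity zero. Along a path of minimal surfaces nullity cannot be avoided, so I
prove the version which is needed here. Jacobi fields are dealt with by a finite
dimensional variation of the boundary, as in \cite{wh87}.

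\section{Minimal graphs over degenerating domains}

This section contains the analysis. The aim is to change the boundary of a
minimal surface near a few points and arcs, and to show that the surface can
follow, in a way which is unique up to deformation.

\subsection{Recollections on elliptic equations}
Our operators act on functions of two variables, and have the form
$$
Qu = a^{ik}(x,u,\nabla u)\nabla_{ik} u + b(x,u,\nabla u).
$$
The coefficients are smooth and bounded, and $a^{ik}$ is uniformly elliptic.
The following facts can be found in \cite[\S\S 3.2, 9.9, 10.1, 12.2, 12.3]{gt}.
\begin{itemize}
\item[(E1)]
Suppose $|a^{ik}\nabla_{ik} w| \le A$ on a disc, or on the part of a disc on one
side of a $C^3$ curve. On a smaller disc, a $C^{1,\beta}$ norm of $w$ is at most
a constant times the sum of $A$, $\sup |w|$ and the $C^2$ norm of $w$ on the
curve. The constant depends only on the domain and the ellipticity. For
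solutions of $Qu = f$, Schauder theory then bounds the higher derivatives.
\item[(E2)]
Suppose the coefficients do not depend on $u$. On a domain in a coordinate disc,
the Dirichlet problem for $Qu = 0$ has at most one solution continuous up to the
boundary. If the domain and data are smooth it has a smooth solution, bounded in
terms of $Q$, the disc and the supremum of the data.
\item[(E3)]
Suppose that every disc of radius $s \le c$ centred on $\partial D$ contains a
disc of radius $cs$ disjoint from $D$. Then the oscillation of a solution within
distance $s$ of a boundary point exceeds that of its boundary values within
distance $s_0$ by at most $C(s/s_0)^\beta$. Here $s \le s_0 \le c$, and
$C, \beta > 0$ depend only on $Q$, $c$ and $\sup|u|$.
\item[(E4)]
For $\gamma$ large, the barrier $\psi = 1 - (s/\dist(\cdot,y))^\gamma$ satisfies
$a^{ik}\nabla_{ik}\psi \le -c/s^2$ on a small annulus
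$s \le \dist(\cdot,y) \le Ks$. The constant $c > 0$ depends on $K$ and the
ellipticity.
\end{itemize}

\subsection{Perturbation of the boundary}
Let $\Sigma_0$ be a surface in $\M$. Let $Z \subset S^2$ be a finite disjoint
union of points of $\partial\Sigma_0$, and of arcs which meet $\Sigma_0$ exactly
in their ends. I also allow $\Sigma_0$ to be \emph{nodal}. This means that
$\Sigma_0 = B \cap \lambda\Sigma$, where $\Sigma \in \M$, $\lambda > 1$, and
$\lambda\Sigma$ is transverse to $S^2$ except at one nondegenerate saddle $p$ of
$|X|^2$. In this case $Z = \{p\}$.

Near each component of $Z$ we use one of two kinds of coordinates $(x,u)$. In
\emph{radial} coordinates, $x \in S^2$ and $X = e^{-u}x$. In \emph{angular}
coordinates, $x$ lies in a plane through the origin, and $X$ is obtained by
rotating $x$ through the angle $u$ about an axis in this plane through the
origin. In both cases the minimal surface equation for a graph $u(x)$ has
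coefficients independent of $u$. In radial coordinates it is
\begin{equation}
\Delta u - \frac{\nabla^2 u(\nabla u,\nabla u)}{1 + |\nabla u|^2} + 2 = 0.
\label{radial}
\end{equation}

Colour the components of $B \setminus \Sigma_0$ alternately black and white.
Along arcs we always use radial coordinates. We assume that $\partial_u$ is
transverse to $\Sigma_0$ near $Z$, and points into the same colour at the two
ends of an arc. Then the fields $\pm\partial_u$ extend to a vector field
transverse to all of $\Sigma_0$. Its flow gives coordinates
$(x,u) \in S \times \R$ on a neighbourhood of $\Sigma_0 \cup Z$, where $S$ is an
open surface. We arrange that near $Z$ these are the given coordinates, up to
the sign of $u$, and we identify $Z$ with its image in $S$.

Now $\Sigma_0$ is the graph of a function $u_0$ over the closure of an open set
$D_0 \subset S$. Extend $u_0$ continuously to $S$, by zero on the arcs of $Z$.
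Choose the vector field to be tangent to $S^2$ over some open set $G \subset S$,
which stays away from $Z$ and meets the boundary of every component of $D_0$.

Modify the minimal surface operator, away from the $1$-jet of $u_0$, to obtain
an operator $Q$ as in the previous subsection. Near $Z$ we keep the coefficients
independent of $u$. In radial coordinates we assume $|\nabla u_0| < 1$, and
multiply the middle term of \eqref{radial} by a fixed cutoff function of
$|\nabla u|$, equal to $1$ for $|\nabla u| \le 1$. In angular coordinates at a
point $q$, we leave the operator unchanged where
$|\nabla u - \nabla u_0(q)| \le 1$. I call these two inequalities the
\emph{slope condition}.

\begin{definition}
Let $\Gamma_j \subset S^2$ be a sequence of curve systems, where $\Gamma_j$ is
the graph of a function $\varphi_j$ on the boundary of a smooth, relatively
compact domain $D_j \subset S$. The sequence is \emph{admissible} if
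\begin{itemize}
\item $(D_j,\varphi_j) \to (D_0,u_0)$ smoothly outside every neighbourhood of
$Z$;
\item $\sup_{\partial D_j} |\varphi_j - u_0| \to 0$;
\item the $D_j$ satisfy the hypothesis of {\rm (E3)}, with $c$ independent of $j$.
\end{itemize}
A sequence of smooth paths $\Gamma_{j,t}$, $t \in [0,1]$, is admissible if
$\Gamma_{j,t_j}$ is admissible for every choice of the $t_j$.
\end{definition}

Let $E$ be a finite dimensional space of smooth functions supported in $G$. A
\emph{solution over} $\Gamma_j$ is a sequence of smooth functions $u_j$ on
$\overline D_j$, defined for large $j$, with
$$
Qu_j = 0, \qquad u_j|_{\partial D_j} \in \varphi_j + E, \qquad
\sup_{D_j} |u_j - u_0| \to 0.
$$
\begin{proposition}
For a suitable choice of $E$ the following hold.
\begin{enumerate}
\item There is a solution over every admissible sequence, and every solution
converges smoothly to $u_0$ away from $Z$.
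\item Let $\Gamma_{j,t}$ be admissible. Any solutions over $\Gamma_{j,0}$ and
$\Gamma_{j,1}$ are joined, for large $j$, by continuous paths $u_{j,t}$, such
that $u_{j,t_j}$ is a solution over $\Gamma_{j,t_j}$ for every choice of the $t_j$.
\end{enumerate}
\label{perturb}
\end{proposition}
If a solution satisfies the slope condition in a fixed neighbourhood of $Z$,
then for large $j$ its graph is an embedded minimal surface with boundary on
$S^2$. By the convex hull property it belongs to $\M$.

\begin{proof}
We first choose $E$. Let $L$ be the linearization of $Q$ at $u_0$. Up to a
positive factor, $Lw$ is the Jacobi operator of $\Sigma_0$ applied to $\nu w$,
where $\nu > 0$ is the normal component of $\partial_u$. Let $K$ be the kernel
of $L$ on $H^1_0(D_0)$, and let $m = \dim K$. By unique continuation, the normal
derivative of a nonzero $k \in K$ does not vanish identically on
$G \cap \partial D_0$. So we can choose $E$, of dimension $m$, such that the
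pairing $\int_{\partial\Sigma_0} \nu e \, \partial_n(\nu k)$ of $E$ with $K$ is
nondegenerate. Choose also a linear map $\pi$ to $\R^m$, given by integration
against functions of compact support in $D_0$, which is injective on $K$. Then
\begin{itemize}
\item[$(*)$] if $w$ is bounded and smooth on $\overline D_0 \setminus Z$, with
$Lw = 0$, $\pi w = 0$ and boundary values $e \in E$, then $w = 0$.
\end{itemize}
Indeed, the finite set $Z \cap \overline D_0$ has zero capacity, so
$w - e \in H^1_0(D_0)$. Green's formula shows that $e$ pairs trivially with $K$.
Hence $e = 0$, $w \in K$, and $w = 0$.

Restriction to $\partial D_0$ is injective on $E$. It follows that the
$E$-components of the boundary values of a solution tend to zero, and (E1) gives
smooth convergence away from $Z$.

Next we construct approximate solutions. Extend $\varphi_j$ to $\overline D_j$
so that it converges to $u_0$ smoothly away from $Z$. Choose smooth domains
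$P_j \subset D_j$ which agree with $D_j$ in a fixed neighbourhood of $Z$,
converge smoothly away from $Z$, and lie in a union of coordinate discs where
$Q$ is independent of $u$. By (E2), solve $Qv = 0$ on $P_j$ with boundary values
$\varphi_j$. By (E3), $v - u_0$ is uniformly small near $Z$, and any limit of
these solutions is continuous up to the boundary. By (E2) the limit is $u_0$.
Join $v$ to $\varphi_j$ with a fixed cutoff function. We obtain $v_j$ on
$\overline D_j$, with boundary values $\varphi_j$ and $\sup|v_j - u_0| \to 0$.
The error $f_j = Qv_j$ vanishes on a fixed neighbourhood $U$ of $Z$, and tends
to zero smoothly. We take $U$ so small that it misses $G$, and that $Q$ is
independent of $u$ on $U$.

Say that a function $u$ on $\overline D_j$ is \emph{$\tau$-close} if its
boundary values are in $\varphi_j + E$, $Qu = 0$ on $U$, and
$\sup|u - u_0| + \|Qu\|_{C^1} \le \tau$. I claim that there are $\tau, C > 0$
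such that, for large $j$, any two $\tau$-close functions satisfy
\begin{equation}
\sup |u - u'| \le C \left( \|Qu - Qu'\|_{C^1} + |\pi(u - u')| \right).
\label{estimate}
\end{equation}
If not, take counterexamples along a subsequence with $\tau \to 0$ and
$C \to \infty$, and put $w_j = (u - u')/\sup|u - u'|$. By (E1), $u$ and $u'$
converge to $u_0$ in $C^{2,\beta}$ away from $Z$, for some $\beta > 0$. So $w_j$
satisfies a linear elliptic equation which converges there to $Lw = 0$. On $U$
this equation is homogeneous with no term of order zero, and $w_j$ vanishes on
$U \cap \partial D_j$. By the maximum principle, $|w_j|$ takes the value $1$
outside $U$. A subsequence therefore converges to a nonzero $w$, which
contradicts $(*)$.

The same argument shows that the derivative of $u \mapsto (Qu,\pi u)$ at a
$\tau$-close function is injective, on $C^{2,\beta}$ functions with boundary
values in $E$. This derivative has index zero, so it is invertible.

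Now let $k_j \to \pi u_0$ in $\R^m$, and apply the method of continuity to
$$
Qu = (1-s)f_j, \qquad \pi u = (1-s)\pi v_j + s k_j, \qquad 0 \le s \le 1,
$$
starting from $v_j$. By \eqref{estimate}, the solutions stay within $o(1)$ of
$v_j$, and so remain $\tau/2$-close. Openness follows from invertibility of the
derivative, and closedness from (E1) on the fixed domain $D_j$. This proves (1).
By \eqref{estimate}, the solution with $\pi u = k_j$ is unique among
$\tau$-close functions.

For a sequence of paths, all of these statements are uniform in $t$, as they
hold along every sequence $t_j$. Let $k_{j,t}$ interpolate linearly between the
values of $\pi$ on the two given solutions. The corresponding solutions
$u_{j,t}$ are continuous in $t$ and have the given endpoints, by uniqueness and
the implicit function theorem.
\end{proof}

\subsection{Thin necks}
To verify the slope condition in radial coordinates, we need an estimate which
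does not depend on the width of a bridge. Let $\alpha \subset S^2$ be an arc or
a point, and let $N(r)$ be its $r$-neighbourhood. Given $\eta > 0$, put
$\rho(x) = \eta + \dist(x,\alpha)$.
\begin{definition}
A domain $D \subset S^2$ has a \emph{neck of type} $(\Lambda,r,\eta)$ along
$\alpha$ if the following hold.
\begin{enumerate}
\item For $x \in \overline D \cap N(r)$, the disc of radius $\rho(x)/\Lambda$
about $x$, rescaled to unit size, either lies in $D$ or meets $D$ in the region
on one side of a graph of $C^3$ norm at most $\Lambda$.
\item Every point of $\alpha$ is within $\Lambda\eta$ of $\partial D$.
\item For each component $Y$ of $D \cap N(r) \setminus \overline{N(\Lambda\eta)}$
there is a point $q \in \alpha$ such that $\dist(\cdot,q) \le \Lambda\rho$ on
$Y$, and $Y$ misses a disc of radius $r$ whose boundary contains $q$.
\end{enumerate}
\end{definition}
\begin{lemma}
For each $\Lambda$ there is a constant $C$ with the following property. Let $D$
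have a neck of type $(\Lambda,r,\eta)$, where $C\eta \le r \le 1/C$. If $Qu = 0$
on $D \cap N(r)$ and $u = 0$ on $\partial D \cap N(r)$, then
$$
|\nabla u| \le C\left(r + r^{-1}\sup_{D \cap N(r)}|u|\right)
\quad \text{on } D \cap N(r/2).
$$
\label{neck}
\end{lemma}
\begin{proof}
Let $A$ be the quantity in brackets, and let $m$ be the supremum of $|u|$ on
$D \cap N(\Lambda\eta)$. We use only that $|a^{ik}\nabla_{ik}u| = 2$.

Let $Y$ and $q$ be as in (3). Inside the disc which misses $Y$, take the disc of
radius $r/2$ tangent to it at $q$, and let $\psi$ be the barrier (E4) for this
smaller disc. On $Y$ we have $0 \le \psi \le C\dist(\cdot,q)/r$, and
$\psi \ge c$ where $\overline Y$ meets $\partial N(r)$. Comparison with
$m + CAr\psi$ gives
$$
|u| \le m + CA\rho \quad \text{on } D \cap N(r).
$$

Now let $x \in D \cap N(\Lambda\eta)$. By (1) and (2), there is a disc of radius
$c\eta$, disjoint from $D$ and within $C\eta$ of $x$. Use its barrier on an
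annulus of outer radius $2C\eta$. This gives
$$
|u(x)| \le (1 - c)(m + CA\eta) + C\eta^2.
$$
Taking the supremum over $x$, we find $m \le CA\eta$. Therefore
$|u| \le CA\rho$, and the lemma follows from (E1) on discs of radius
$\rho/\Lambda$.
\end{proof}

\section{Bridges and the moduli space}

\subsection{Marked surfaces and boundary angles}
Let $C \subset S^2$ be a curve system, that is, a compact smooth $1$-manifold
without boundary. Let $\X(C)$ be the space of pairs $(\Sigma,h)$, where
$\Sigma \in \M$ and $h$ is an orientation preserving diffeomorphism of $S^2$ with
$h(C) = \partial\Sigma$. Put
$$
M(C) = \pi_0 \X(C).
$$
An orientation preserving diffeomorphism $f$ of $S^2$ induces a bijection
$f_\ast : M(C) \to M(fC)$. This is the identity if $f$ is isotopic to the
identity through diffeomorphisms preserving $C$. When the boundary of a surface
is moved by an isotopy, the marking $h$ is carried along with it.

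The following \emph{diagonal argument} will be used twice. Suppose that to each
point of a metrizable space we associate a nonempty class of sequences of marked
surfaces, closed under passing to subsequences. Suppose that the $j$-th terms of
any two sequences in a class are joined by a path, for large $j$. Then all the
sequences in a class eventually lie in one path component. Suppose also that,
given a convergent sequence of points, we obtain a sequence associated to the
limit by going far enough along a sequence associated to each of them. Then the
path component is a locally constant function of the point.

A \emph{flag} is a point of $C$ together with a side of $C$ at that point. Given
$(\Sigma,h)$, a flag determines a point $q \in \partial\Sigma$, and a unit vector
$n \in T_qS^2$ normal to $\partial\Sigma$. Its \emph{angle}
$\vartheta \in (0,\pi)$ is the angle between $-n$ and the inward conormal of
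$\Sigma$. If $\vartheta < \pi/2$, then near $q$ the surface is a radial graph
over the side opposite to $n$, with slope $\tan\vartheta$ at $q$.

Fix finitely many flags, at distinct points. Let $\X_a \subset \X(C)$ be the set
where all of their angles are less than $a$.
\begin{lemma}
For every $\theta > 0$, the map $\pi_0\X_\theta \to M(C)$ is a bijection.
\label{tilt}
\end{lemma}
\begin{proof}
Every compact set lies in some $\X_{a_1}$ with $\theta < a_1 < \pi$. It
therefore suffices to find $\delta > 0$, depending on $\theta$ and $a_1$, such
that $\pi_0\X_a \to \pi_0\X_{a'}$ is bijective whenever
$\theta \le a \le a' \le \min(a + \delta, a_1)$. We lower the angles by putting
small bumps in the boundary. I describe this at one flag; it is done at all of
them at once.

Suppose $\theta/4 \le \vartheta \le a_1$. Take angular coordinates with
$\partial_u = n$ at $q$. Write $x = (x_1,x_2)$, where $q = 0$, $x_1$ is the polar
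angle and $x_2 = 1 - |X|$. Then $\partial_1u_0(0) = 0$ and
$\cot\vartheta = -\partial_2u_0(0)$. Fix a smooth function
$\chi : \R \to [0,1]$, supported in $[-1,1]$, with $\chi(0) = 1$. For
$0 \le s \le 1$, let $\Gamma(\eta,s)$ be obtained from $\partial\Sigma$ by adding
$s\eps\eta\chi(x_1/\eta)$ to the boundary values of $u_0$. The flag is carried to
the tip of the bump.

Let $\eta_j \to 0$ and $s_j \to s$, and let $h_j$ be diffeomorphisms of $S^2$
tending smoothly to the identity. The sequence $h_j\Gamma(\eta_j,s_j)$ is
admissible, with $Z = \{q\}$. Let $u_j$ be any solution over it. Near $q$, its
boundary values have the form
$$
g_j + \eta_j\chi_j\big((x_1 - t_j)/\eta_j\big).
$$
Here $t_j \to 0$, $g_j \to u_0$ smoothly on $\overline D_0$, and the $\chi_j$ are
supported in $[-2,2]$ and tend smoothly to $s\eps\chi$.

Put $w_j = u_j - g_j$ and $y_j = (t_j,0)$. Then $\sup|w_j| \to 0$, and
$a^{ik}\nabla_{ik}w_j$ is bounded. Apply (E4) to exterior discs of arbitrarily
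small fixed radius, tangent at $y_j$. This gives
$$
|w_j(x)| \le \eta_j\sup|\chi_j| + o(1)\,|x - y_j|.
$$
By (E1), on discs of radius comparable to $\eta_j + |x - y_j|$, it follows that
$|\nabla w_j| \le C\eps$ in a fixed neighbourhood of $q$, for large $j$. The
constant $C$ depends only on the ellipticity, and so only on $\theta$ and $a_1$.
Fix $\eps$ with $C\eps < 1/2$. Then the slope condition holds, and we obtain
surfaces $\Sigma_j \in \M$.

Along a subsequence, $\eta_j^{-1}w_j(y_j + \eta_jx)$ converges in $C^1$ on
compact subsets of the closed half plane. The limit $W$ solves a uniformly
elliptic equation $a^{ik}\partial_{ik}W = 0$, has boundary values $s\eps\chi$,
and satisfies $W \le s\eps = W(0)$. Hence $\partial_2W(0) \le 0$, and the angle
of $\Sigma_j$ is at most $\vartheta + o(1)$. Suppose $s = 1$. The gradient bound
shows that $\eps - W \ge \eps/2$ on a disc of definite size near $(2,0)$. The
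Harnack inequality and the Hopf lemma then give $\partial_2W(0) \le -c\eps$. So
in this case the angle of $\Sigma_j$ is eventually less than
$\vartheta - \delta$, where $\delta > 0$ depends only on $\theta$ and $a_1$.

Let $s$ be a continuous function of $\vartheta$, equal to $0$ for
$\vartheta \le \theta/3$ and to $1$ for $\vartheta \ge \theta/2$. Flags of angle
less than $\theta/4$ are left alone. To each point of $\X_{a'}$ we have
associated a class of sequences in $\X_a$. Any two of them are eventually joined
in $\X_a$: interpolate $\eta_j$, $s_j$ and $h_j$, and use Proposition
\ref{perturb}(2) and the estimates above. The bumps on a nearby surface are the
images of those on $\Sigma$ under a diffeomorphism close to the identity; near
$q$ this is a shear in $u$ followed by a rotation. The diagonal argument
therefore gives a map $\pi_0\X_{a'} \to \pi_0\X_a$.

Finally, by decreasing $s_j$ to $0$ we join $\Sigma_j$ to $\Sigma$, through
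surfaces of angle at most $\vartheta + o(1)$. So our map is inverse to the one
induced by the inclusion.
\end{proof}

\subsection{The bridge operations}
An arc is \emph{attached} to $C$ if it is embedded in $S^2$, and meets $C$
transversely, exactly in its two ends. Let $C_\alpha$ be the result of surgery on
$C$ along such an arc $\alpha$. This is well defined up to a canonical isotopy. I
will construct a map
$$
M(C) \to M(C_\alpha), \qquad \xi \mapsto \xi \# \alpha.
$$

Let $\Sigma \in \M$, and let $\alpha$ be attached to $\partial\Sigma$ at right
angles. A \emph{chart} along $\alpha$ is an oriented embedding $\Phi$, into
$S^2$, of a neighbourhood of a segment $[-l,l] \times 0$ in the plane. It must
take the segment to $\alpha$, with $\Phi^{-1}(\partial\Sigma) = \{|x_1| = l\}$.
We also require that $\partial_2\Phi$ is a unit normal along $\alpha$, and that
$|\partial_1\Phi| = 1$ at the two ends. Any two germs of charts are joined by a
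path. Take the region
$$
\{|x_1| \ge l\} \cup \{|x_2| \le \eta\},
$$
and round its four corners in a fixed way at the scale $\eta$. Its boundary
defines a surgery $\Gamma(\eta)$ of $\partial\Sigma$. The same can be done along
several disjoint arcs, with a separate $\eta$ for each.

\begin{definition}
A sequence $\Sigma_j \in \M$ \emph{bridges} $\Sigma$ along a system of disjoint
arcs if
\begin{itemize}
\item $\partial\Sigma_j = h_j\Gamma(\eta_j)$ for some choice of charts, where
all the widths $\eta_j$ tend to zero, and the diffeomorphisms $h_j$ tend smoothly
to the identity;
\item $\Sigma_j \to \Sigma$ smoothly away from the arcs;
\item in a fixed neighbourhood of each arc, $\Sigma_j$ is a radial graph of
slope at most $1$ over the image of the region above.
\end{itemize}
\end{definition}

An arc determines a flag at each of its ends, on the side where the arc lies.
\begin{lemma}
There is an absolute constant $\theta > 0$ with the following property. If all
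these flags have angle less than $\theta$, then bridging sequences exist, and any
two are eventually joined by paths of marked surfaces.
\label{bridge}
\end{lemma}
\begin{proof}
Let $Z$ be the union of the arcs, and use radial coordinates. At both ends of an
arc, $\partial_u$ points into the component of $B \setminus \Sigma$ containing
the arc. The sequence $h_j\Gamma(\eta_j)$ is admissible.

By the normalization of the charts, there is an absolute constant $\Lambda$ such
that, for $r$ small and then $j$ large, the domain $D_j$ has a neck of type
$(\Lambda,r,\eta_j)$ along each arc $h_j(\alpha)$. Any solution satisfies
$|u_j| \le 2r\tan\theta$ on the $r$-neighbourhood of this arc. By Lemma
\ref{neck}, $|\nabla u_j| \le C(r + 2\tan\theta)$ near the arc, with $C$
absolute. So the slope condition holds if $\theta$ is small.

Existence now follows from Proposition \ref{perturb}(1); the correction from $E$
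is absorbed into $h_j$. Given two bridging sequences, interpolate the charts, the
widths and the $h_j$, and apply Proposition \ref{perturb}(2).
\end{proof}

Let $\alpha$ be attached to $C$, and let $\X_\theta$ be defined by its two flags.
Given $(\Sigma,h) \in \X_\theta$, make $h(\alpha)$ orthogonal to $\partial\Sigma$
by a small isotopy near its ends, and bridge along it. By Lemma \ref{bridge} this
determines an element of $M(C_\alpha)$. Charts can be chosen to vary continuously
with the surface and the arc, so the diagonal argument shows that this element is
locally constant. By Lemma \ref{tilt}, we have defined the map
$\xi \mapsto \xi\#\alpha$ on all of $M(C)$.

There is a second, simpler operation. Let $O \subset S^2 \setminus C$ be a closed
disc. Adding a very small flat disc near a point of $h(O)$ defines a map
$$
M(C) \to M(C \cup \partial O), \qquad \xi \mapsto \xi \sqcup O,
$$
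which I call a \emph{birth}. By construction, bridges and births commute with
the maps $f_\ast$. In particular they are unchanged by isotopies of $\alpha$ or
$O$, during which the ends of $\alpha$ may slide along $C$.

\begin{lemma}
Bridges and births along disjoint arcs and discs commute.
\label{commute}
\end{lemma}
\begin{proof}
This is clear if one operation is a birth. Given two arcs $\alpha, \alpha'$, use
Lemma \ref{tilt} to choose a representative $\Sigma$ with all four angles less
than $\theta$. Let $\Sigma_j$ bridge $\Sigma$ along $\alpha$. For each $j$, go far
enough along a sequence which bridges $\Sigma_j$ along $\alpha'$. The resulting
sequence bridges $\Sigma$ along $\alpha \cup \alpha'$. The same is true in the
other order, and Lemma \ref{bridge} applies.
\end{proof}

\subsection{Shrinking the ball}
For $\Sigma \in \M$ and $0 < r \le 1$, put $\Sigma_r = B \cap r^{-1}\Sigma$. As
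$r$ runs through regular values of $|X|$ on $\Sigma$, this is a path in $\M$. The
function $|X|$ has no local maximum in the interior of $\Sigma$.

\begin{proposition}
Suppose $r$ increases through a critical value with a single, nondegenerate
critical point. If this point is a minimum, the marked class of $\Sigma_r$
changes by a birth. If it is a saddle, the class changes by the bridge along the
short arc on which $\partial\Sigma_r$ is surgered.
\label{morse}
\end{proposition}
\begin{proof}
At a minimum $p$ a small disc appears. Dilate a neighbourhood of $p$ in $\Sigma$
about $p$, by a factor increasing from $1$ to $\infty$. The Hessian of $|X|^2$ at
$p$ remains positive definite, so this deforms the small disc to a flat one,
without meeting the rest of the surface.

At a saddle we have a nodal surface. In radial coordinates, it is given near $p$
by
$$
u_0 = \kappa_1x_1^2 - \kappa_2x_2^2 + O(|x|^3), \qquad \kappa_1,\kappa_2 > 0.
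$$
The nearby surfaces $\Sigma_r$ are the graphs of $u_0 - t$ over $\{u_0 > t\}$.
Call them $\Sigma^t$; those with $t > 0$ come before the saddle. Let
$\alpha_\sigma$ be the shortest arc joining the two local components of
$\{u_0 > \sigma^2\}$. Its flags have angle $O(\sigma)$. We must show that
$\Sigma^{-\sigma^2}$ represents $[\Sigma^{\sigma^2}]\#\alpha_\sigma$ for small
$\sigma$.

After rescaling by $1/\sigma$, the domain and the arc converge smoothly to the
region $\kappa_1x_1^2 - \kappa_2x_2^2 > 1$ and the segment joining its vertices.
Choose charts along $\alpha_\sigma$, with $l = \sigma$, which also converge after
rescaling. Let $D_{\sigma,\eta}$ be the domain obtained by adding a bridge of
width $\eta$. There are constants $\Lambda$ and $\eta_0$ such that, for small $r$
and $\sigma \ll r$, this domain has a neck of type $(\Lambda,r,\eta)$ along
$\alpha_\sigma$ for \emph{every} $\eta \le \eta_0\sigma$. Indeed, within distance
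$O(\sigma)$ of $p$, condition (1) follows from the convergence of the charts.
Further out, the level sets of $u_0$ have bounded geometry at the scale $|x|$.
Condition (2) is clear. Condition (3) holds because each local component of
$\{u_0 > \sigma^2\}$ lies on one side of its tangent geodesic at the end of
$\alpha_\sigma$.

The rescaled limits of $D_{\sigma,\eta_0\sigma}$ and $\{u_0 > -\sigma^2\}$ are
isotopic in the plane, through domains which equal
$\{\kappa_1x_1^2 - \kappa_2x_2^2 > t\}$, $|t| \le 1$, outside a fixed disc. Fix
such an isotopy. For small $\sigma$ it can be perturbed to a path from
$D_{\sigma,\eta_0\sigma}$ to $\{u_0 > -\sigma^2\}$, through domains which agree
with that of some $\Sigma^t$, $|t| \le \sigma^2$, outside a disc of radius
$O(\sigma)$. After increasing $\Lambda$, these have necks of type
$(\Lambda,r,\sigma)$ along the point $p$.

Now let $\sigma_j \to 0$. Represent $[\Sigma^{\sigma_j^2}]\#\alpha_{\sigma_j}$ by
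a surface far along a bridging sequence. These surfaces form a solution near the
nodal surface, as do the $\Sigma^{-\sigma_j^2}$. Join their boundaries as
follows. First undo the diffeomorphism $h$ in the definition of a bridging
sequence, which is as close to the identity as we wish. Then widen the bridge to
$\eta_0\sigma_j$, and follow the path just described. This is an admissible
sequence of paths, so Proposition \ref{perturb}(2) applies. Since
$u_0 = O(|x|^2)$, Lemma \ref{neck} bounds the slopes near $p$ by $Cr$, for large
$j$. For small $r$ the slope condition holds, and we have the required path in
$\M$.
\end{proof}

We can make $|X|^2$ a Morse function with distinct, nonzero critical values, by
moving and shrinking the ball slightly. Therefore every element of $M(C)$ is
obtained from the empty surface by births and bridges. By Lemma \ref{commute},
the births can be done first. Call an element \emph{trivial} if it is obtained by
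births alone.

\begin{lemma}
If $\alpha$ joins $\partial O$ to $C$, then $(\xi \sqcup O)\#\alpha = \xi$. Here
the two curve systems are identified by retracting $O \cup \alpha$ into $C$.
\label{cancel}
\end{lemma}
\begin{proof}
Shrink $O \cup \alpha$ towards the end of $\alpha$ on $C$, and slide it along $C$
away from the last bridge of $\xi$. By Lemma \ref{commute} and induction, we may
assume that $\xi$ is trivial, and then that it is a single flat disc. All marked
flat discs lie in one component, and any two configurations of two discs joined
by an arc are diffeomorphic. So it suffices to check one example.

Intersect the catenoid $X_1^2 + X_2^2 = \cosh^2X_3$ with the ball of centre
$(a,0,0)$ and radius $a$, where $3/2 \le a \le 3$. The critical points of the
distance from the centre which lie in this ball are the points $(\cosh z,0,z)$
with
$$
z = 0 \quad \text{or} \quad \cosh z + z/\sinh z = a.
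$$
The function $\cosh z + z/\sinh z$ increases from $2$ as $|z|$ increases. All
these points are at distance at most $a - 1$ from the centre, so after rescaling
we have a path in $\M$. At $a = 3/2$ there is a single minimum. At $a = 3$ there
are two minima and a saddle. Proposition \ref{morse} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ribbon}]
Let $F$ be a ribbon surface on which $|X|^2$ is a Morse function with distinct,
nonzero critical values. The curve systems $S^2 \cap r^{-1}F$ change by
isotopies, births and surgeries. Performing the corresponding operations gives a
component $\mu(F)$ of $\M$. If $F$ is minimal then $F \in \mu(F)$, by Proposition
\ref{morse}. So it suffices to show that $\mu$ is invariant under isotopy through
ribbon surfaces.

The ribbon condition is open, so we may take the isotopy to be generic
\cite{cer}. Then $\mu$ is constant except possibly at finitely many times, which
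are of three kinds. If two critical values cross, Lemma \ref{commute} applies. If
two critical points are created or cancelled, the ribbon condition forces them to
be a minimum and a saddle, and Lemma \ref{cancel} applies. If $F$ passes through
the origin, then the construction begins with a single flat disc both before and
after, and the later steps are unchanged.
\end{proof}

\subsection{The components of the moduli space}
In this section I prove Theorem \ref{main}. The case $b = 1$ follows from
\begin{theorem}
If $C$ is a circle, then $M(C)$ has exactly one element of each genus.
\label{circle}
\end{theorem}

It is convenient to read the operations from the outside in. If $a$ is attached
to $C$, there is a dual arc $a^\ast$ attached to $C_a$, and surgery along
$a^\ast$ gives back $C$. For $\zeta \in M(C_a)$, write
$a \cdot \zeta = \zeta\#a^\ast \in M(C)$. By Lemma \ref{commute}, $A \cdot \zeta$
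is defined for any system $A$ of disjoint arcs attached to $C$. Every element of
$M(C)$ has the form
\begin{equation}
a_1 \cdot a_2 \cdots a_\ell \cdot \zeta,
\label{word}
\end{equation}
where $\zeta$ is trivial, and each arc is attached to the curve system produced
by the ones before it. The main step is
\begin{proposition}
If $C$ is a circle, then every element of $M(C)$ has the form $A \cdot \zeta$,
where $\zeta$ is trivial and $A$ is a system of disjoint arcs attached to $C$.
\label{normal}
\end{proposition}

Colour the complement of $C$ black and white. The curve systems obtained by
surgery inherit colourings. Surgery along a white arc cuts the white region, and
adds a band to the black region.

\begin{proof}[Proof of Theorem \ref{circle}]
Let $\xi = A \cdot \zeta$ have genus $g$, where $A$ has $\ell$ arcs and $\zeta$
has $k$ discs. Then $k - \ell = 1 - 2g$. If $g = 0$, each of the $\ell$ bridges
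must reduce the number of boundary curves. Lemma \ref{cancel} removes them one at
a time, and $\xi$ is the flat disc.

Suppose $g > 0$. If no two arcs of $A$ had ends alternating around $C$, then
$C_A$ would have $\ell + 1$ components, which is impossible. So $A$ contains an
alternating pair $a, a'$, necessarily of opposite colours. Surgery along this
pair gives a circle, and $\xi = \{a,a'\} \cdot \xi'$, where $\xi'$ has genus
$g - 1$. By induction $\xi'$ is unique. Any two alternating pairs attached to $C$
are isotopic, so $\xi$ is unique. The same formula proves existence.
\end{proof}

The difficulty in Proposition \ref{normal} is that an arc in \eqref{word} may run
over the bands made by earlier arcs. This is dealt with by
\begin{lemma}
Suppose the black region of a curve system $C$ is a union of discs. Let $A$ be a
system of disjoint white arcs attached to $C$, and $A'$ a system of disjoint
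black arcs attached to $C_A$. Then
$$
A \cdot A' \cdot \zeta = (\widetilde A \cup \widetilde A') \cdot f_\ast\zeta,
$$
for some diffeomorphism $f$. Here $\widetilde A$ is white, $\widetilde A'$ is
black, they have the same sizes as $A$ and $A'$, and all of their arcs are
disjoint and attached to $C$.
\label{slide}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{normal}]
We rewrite the initial segments of \eqref{word}, by induction, in the form
$A \cdot A'$. Here $A$ consists of disjoint black arcs attached to $C$, and $A'$
of disjoint white arcs attached to $C_A$. The rest of the word may be changed by
a diffeomorphism.

If the next arc is white, it lies in the white region of $C_A$ cut along $A'$.
After an isotopy it can be added to $A'$. Suppose the next arc is black. The black
region of $C_A$ is a union of discs, so Lemma \ref{slide} moves this arc in front
of $A'$. After an isotopy it can then be added to $A$.

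When the word is exhausted, apply Lemma \ref{slide} once more, with the colours
exchanged. This is possible because the white region of $C$ is a disc.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slide}]
The black region $P$ of $C_A$ consists of discs, together with a band for each
arc of $A$. Make $A'$ transverse to the co-cores of the bands. If it misses them,
it can be isotoped into the discs, and we are done. Otherwise we will reduce the
number of intersections. We may assume that $A'$ meets the bands only in
parallels of their cores.

Let $e$ be the segment of an arc of $A'$ from one end to its first intersection
with a co-core. Let this be the co-core $c$ of the band of $a \in A$. Cut $P$
along all the co-cores. Then $e$ divides one of the resulting discs in two, and
ends on one of the two copies of $c$. Let $\Delta$ be a half of this disc which
does not contain the other copy of $c$. Let $c'$ be the union of $e$ with the part
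of $c$ not in $\partial\Delta$, pushed slightly away from $\Delta$. Then $c'$
meets $A'$ in fewer points than $c$ does.

Let $P_1$ be the black region of $C_a$; it consists of the discs and the band of
$a$ alone. In $P_1$, the arc $c'$ is isotopic to $c$ across $\Delta$. Choose a
diffeomorphism $f$, isotopic to the identity through diffeomorphisms preserving
$P_1$, such that $f(c') = c$ and the ends of $f(A \setminus a)$ lie off the band
of $a$. Since $f_\ast$ is the identity on $M(C_a)$,
$$
A \cdot A' \cdot \zeta
= a \cdot f_\ast\big((A \setminus a) \cdot A' \cdot \zeta\big)
= \big(a \cup f(A \setminus a)\big) \cdot f(A') \cdot f_\ast\zeta.
$$
The new co-cores are the images under $f$ of $c'$ and of the old co-cores other
than $c$. So the number of intersections has decreased.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
An annulus is built from $k$ discs by $k$ bridges. As it has two boundary curves,
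exactly one bridge increases the number of curves. Each of the other $k - 1$ must
join two different components of the surface. Lemmas \ref{commute} and
\ref{cancel} remove these in turn. What remains is a flat disc with one bridge,
and this is unique up to a diffeomorphism of the sphere. So $\M_{0,2}$ is path
connected.

Suppose $b \ge 3$. Start with a surface in $\M_{g,1}$, and bridge along $b - 1$
small arcs, each cutting off a small disc. We may put these arcs all on one side
of the boundary curve, or use both sides. This gives two surfaces in $\M_{g,b}$
whose boundaries are not isotopic in $S^2$.

Finally suppose $b = 2$ and $g \ge 1$. Let $K \subset B$ be a knot on which $|X|$
has two minima and two maxima, and join the maxima to $S^2$ by radial segments. A
regular neighbourhood of this graph is bounded by a ribbon surface of genus one,
with two boundary curves. Each minimum of $K$ contributes a birth and a saddle,
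and each maximum contributes a saddle. The corresponding operations give an
isotopic minimal surface, since a bridge and a saddle both attach a band parallel
to the sphere. Now bridge along $g - 1$ small alternating pairs of arcs. Let $W$
be the side of the resulting surface which meets $S^2$ in two discs. Then
$\pi_1(\R^3 \setminus W)$ is the free product of the group of $K$ with a free
group of rank $g - 1$. This is free if $K$ is the unknot, and is not free if $K$
is the trefoil. Therefore $\M_{g,2}$ is not path connected.
\end{proof}

\end{document}
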